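\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\gap}{\vspace{0.1in}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\haus}{haus}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\GNE}{GNE}
\DeclareMathOperator{\NE}{NE}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{A Sharp Exact Penalty Principle for\\ Generalized Nash Equilibrium Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A penalization of a generalized Nash equilibrium problem is exact if the penalized game, which has no coupled constraints,
has the same equilibria as the original one. For shared constraints, the main theorem of Ba and Pang gives one of the two inclusions
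under a strong descent assumption. This paper determines when both hold. For an arbitrary closed shared set, a suitable distance function
gives the first inclusion with no assumption on the set. It gives equality for all Lipschitz costs precisely when the players' sections of the set are
Lipschitz continuous, and its penalty parameter is optimal. On compact strategy sets, an exact penalty with a prescribed modulus of continuity exists if and only if
the sections have that modulus. If the shared set is also convex, the penalty can be chosen convex in each player's own variable.
In particular, shared convex polynomial constraints always admit a continuous penalty of this kind, with no constraint qualification.
For non-shared constraints, the existence of such a penalty is shown to be undecidable.
\end{abstract}

\section{Introduction}

In a Generalized Nash Equilibrium Problem (GNEP), the strategies open to a player depend on what the other players choose.
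The model goes back to \cite{Debreu52,ArrowDebreu54}. Its most studied form, due to Rosen \cite{Rosen65}, has one constraint set shared
by all players, as happens when they draw on a common resource. Penalization removes the coupled constraints and charges each
player a multiple of a residual that measures their violation. What remains is an ordinary Nash Equilibrium Problem (NEP).
The penalization is exact if the two games have the same equilibria for all large values of the penalty parameter.

\gap

For a single optimization problem, the basic result is Clarke's principle \cite[Proposition~2.4.3]{Clarke83}. The distance to any closed feasible set is an exact penalty
once the parameter exceeds the Lipschitz constant of the objective. For games, exact penalties were developed
in \cite{FacchineiPang06,FacchineiKanzow10,FacchineiLampariello11,Fukushima11}, mainly under constraint qualifications and with the aim of computing one equilibrium.
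Error bounds for the individual players are studied in \cite{KanzowSteck16}.
The work closest to ours is that of Ba and Pang \cite{BaPang}. Their main result \cite[Theorem~5]{BaPang} shows that, for a shared constraint whose residual satisfies
a strong descent assumption, every penalized equilibrium solves the GNEP. They verify the assumption for convex sets under linear metric regularity or
a Slater condition. The reverse inclusion is obtained in \cite[Proposition~3(b)]{BaPang}, under a uniform error bound and the requirement that every player have a feasible reply to
every choice of the rivals. This requirement fails in very simple shared-constrained games.

\gap

More recently, Reulke, Touati and El-Azouzi \cite{Reulke26} gave a pointwise growth condition under which a given equilibrium survives penalization.
There are also reductions to NEPs of other kinds. Cotrina and Fierro \cite{CotrinaFierro22} build new payoffs from the best-response maps when the constraint maps are continuous
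and nonempty-valued. Calder\'on and Cotrina \cite{CalderonCotrina23} derive Rosen's theorem from an auxiliary two-player game. Lefebvre, Salas and Schmidt \cite{LSS25} add a player
to treat linear problems, pure integer linear problems, and smooth convex problems with a Slater-type condition.
To our knowledge, no earlier work characterizes the constraints that admit an exact penalty.

\gap

This paper gives such a characterization for shared constraints. It is expressed in terms of the {\sl sections} of the feasible set $K$, that is, the sets of feasible replies of one player.
Theorem~\ref{th:main} is Clarke's principle for games. Let the costs be $L$-Lipschitz in the players' own variables, and penalize by the distance to $K$ in the
sum of the players' norms. Then every penalized equilibrium solves the GNEP as soon as $\rho>L$, for any closed set $K$. The two games are equivalent for all such costs exactly when,
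in addition, $\rho\ge\lambda L$, where $\lambda$ is the Lipschitz constant of the sections. No other $1$-Lipschitz residual does better.

\gap

The constant $\lambda$ is infinite for every smooth convex body, so the reverse inclusion in \cite[Theorems~5 and~10]{BaPang} is false in general, and one has to go beyond Lipschitz residuals.
Theorem~\ref{th:modulus} shows that the best modulus of continuity of an exact residual is that of the sections.
For compact convex $K$, Theorem~\ref{th:convex} gives an explicit residual that attains this modulus, is convex in each player's own variable, and is exact for all $\rho>L$.
Theorem~\ref{th:finite} gives necessary and sufficient conditions for the $\ell_q$ residuals, and removes all constraint qualifications for convex analytic constraints.
Finally, Theorem~\ref{th:undecidable} shows that for non-shared constraints no algorithm can decide whether a continuous, player-convex exact residual exists.

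\section{Preliminary Discussion} \label{sec:prelim}

This section fixes the notation and reduces exactness to two inequalities on the residual.

\subsection{The GNEP}

There are $N\ge2$ players. Player $\nu\in[N]\triangleq\{1,\dots,N\}$ has a nonempty closed private strategy set $C^\nu\subseteq\re^{n_\nu}$. We write
$C\triangleq\prod_\nu C^\nu\subseteq\re^n$, $C^{-\nu}\triangleq\prod_{\mu\ne\nu}C^\mu$ and $x=(x^\nu,x^{-\nu})$. Given $x^{-\nu}\in C^{-\nu}$, player $\nu$ solves
\begin{equation} \label{eq:gnep}
\operatornamewithlimits{minimize}_{x^\nu}\ \theta_\nu(x^\nu,x^{-\nu}) \quad\mbox{subject to}\quad x^\nu\in X^\nu(x^{-\nu}),
\end{equation}
where $X^\nu(x^{-\nu})$ is a possibly empty subset of $C^\nu$. We assume that the graphs $G_\nu\triangleq\{x\in C\mid x^\nu\in X^\nu(x^{-\nu})\}$ are closed and that the feasible set
$F\triangleq\bigcap_\nu G_\nu$ is nonempty. The set of $x\in F$ such that $x^\nu$ solves \eqref{eq:gnep} for every $\nu$ is denoted by $\GNE(\theta)$.

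\gap

In the shared-constrained GNEP $(C,D;\theta)$, all the graphs equal $K\triangleq C\cap D$ for a closed set $D$. We assume $K\ne C$, since otherwise there is nothing to penalize. Here $X^\nu(z)$ is the
{\sl section} $K^\nu(z)$, and $\dom X^\nu$ is the {\sl shadow} $K^{-\nu}$:
\[
K^\nu(z)\triangleq\{y\in\re^{n_\nu}\mid (y,z)\in K\},\qquad K^{-\nu}\triangleq\{z\mid K^\nu(z)\ne\emptyset\}.
\]
The section maps are always regarded as defined on the shadows only.

\gap

As in \cite{BaPang}, a {\sl residual} is a tuple $r=(r_\nu)_{\nu\in[N]}$ of functions $r_\nu:C\to\re_+$ with $r_\nu^{-1}(0)=G_\nu$. It is {\sl common} if all $r_\nu$ coincide, and
{\sl player-convex} if each $r_\nu(\bullet,x^{-\nu})$ is convex. We write $\NE(\theta+\rho r)$ for the set of Nash equilibria of the game with strategy sets $C^\nu$ and costs $\theta_\nu+\rho r_\nu$.
For $L>0$, let $\Theta_L$ be the class of cost tuples such that every $\theta_\nu(\bullet,x^{-\nu})$ is $L$-Lipschitz on $C^\nu$. The residual $r$ is {\sl exact for $\theta$} if
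\begin{equation} \label{eq:exact}
\NE(\theta+\rho r)=\GNE(\theta)
\end{equation}
for all large $\rho$. It is {\sl uniformly exact with constant $\kappa$} if \eqref{eq:exact} holds for all $L>0$, $\theta\in\Theta_L$ and $\rho>\kappa L$.
For negative results we use the smaller class $\Theta^{\rm cvx}$ of continuous, player-convex tuples on $\re^n$ that belong to $\Theta_1$.

\gap

{\bf A road map.} Section~\ref{sec:example} shows on an example how equilibria are lost and how they can be recovered. Section~\ref{sec:shared} treats shared sets that are, in turn,
closed, compact, convex and finitely representable. Section~\ref{sec:nonshared} treats non-shared constraints.

\subsection{Distances and moduli}

The symbols $\|\bullet\|$, $\dist$ and $\haus$ denote the Euclidean norm, distance and Hausdorff distance. We put
\[
\|x\|_\Sigma\triangleq\sum_{\nu\in[N]}\|x^\nu\|,\qquad d_K(x)\triangleq\min_{w\in K}\|x-w\|_\Sigma,
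\]
and use $\|\bullet\|_\Sigma$ in the same way for tuples $x^{-\nu}$. The Lipschitz constant of the sections is
\[
\lambda\triangleq\inf\left\{c\ge0 \mid \haus\big(K^\nu(z),K^\nu(z')\big)\le c\,\|z-z'\|_\Sigma \ \mbox{ for all $\nu$ and all } z,z'\in K^{-\nu}\right\}\in[0,\infty].
\]

A {\sl modulus} is a continuous, concave, nondecreasing function $\omega:\re_+\to\re_+$ that vanishes only at $0$. A modulus is subadditive, satisfies $\omega(st)\le s\,\omega(t)$ for $s\ge1$,
and is bounded below by a positive multiple of $t$ on each bounded interval. A function, or a section map, is {\sl $\omega$-continuous} if the distance between its values at any two points $z,z'$ is at most
$c\,\omega(\|z-z'\|_\Sigma)$ for some constant $c$. A continuous map on a compact set is $\omega$-continuous for some modulus $\omega$.

\gap

If $K$ is compact, then so are the shadows, and the section maps are upper semicontinuous. In particular, $z\mapsto\dist(y;K^\nu(z))$ is lower semicontinuous on $K^{-\nu}$. In this case $K^\nu(\bullet)$ is continuous
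in the Hausdorff distance if and only if
\begin{equation} \label{eq:lsc}
\dist(y;K^\nu(z_k))\to0\quad\mbox{whenever } (y,z)\in K \mbox{ and } K^{-\nu}\ni z_k\to z .
\end{equation}

\subsection{A criterion for exact penalization}

The sufficiency parts of the next result are the usual penalty arguments; compare \cite[Proposition~3 and Theorem~5]{BaPang}. We shall need the necessity parts as well.

\begin{proposition} \label{pr:criterion}
Let $r$ be a residual and let $L,\rho>0$.
\begin{enumerate}
\item[(a)] $\NE(\theta+\rho r)\subseteq\GNE(\theta)$ for all $\theta\in\Theta_L$ if and only if for every $x\in C\setminus F$ there are $\nu\in[N]$ and $y\in C^\nu$ with
\begin{equation} \label{eq:D}
\rho\left[\,r_\nu(x)-r_\nu(y,x^{-\nu})\,\right]>L\,\|y-x^\nu\|. \tag{D}
\end{equation}
\item[(b)] $\GNE(\theta)\subseteq\NE(\theta+\rho r)$ for all $\theta\in\Theta_L$ if and only if for all $x\in F$, $\nu\in[N]$ and $y\in C^\nu$,
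\begin{equation} \label{eq:E}
\rho\,r_\nu(y,x^{-\nu})\ge L\,\dist(y;X^\nu(x^{-\nu})). \tag{E}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A deviation satisfying \eqref{eq:D} is profitable in the penalized game. Hence every penalized equilibrium $x$ lies in $F$. Since $r_\nu(\bullet,x^{-\nu})$ vanishes on $X^\nu(x^{-\nu})$, it follows that $x\in\GNE(\theta)$.
Conversely, suppose that no such deviation exists at some $\bar x\in C\setminus F$. Then $\bar x$ is a penalized equilibrium for the costs $\theta_\nu(x)=L\|x^\nu-\bar x^\nu\|$.

(b) Assume \eqref{eq:E}. Let $x\in\GNE(\theta)$ and $y\in C^\nu$, and let $p$ be a point of $X^\nu(x^{-\nu})$ nearest to $y$. Then
\[
\theta_\nu(y,x^{-\nu})+\rho\,r_\nu(y,x^{-\nu})\ \ge\ \theta_\nu(y,x^{-\nu})+L\|y-p\|\ \ge\ \theta_\nu(p,x^{-\nu})\ \ge\ \theta_\nu(x)=\theta_\nu(x)+\rho\,r_\nu(x).
\]
Conversely, any $\bar x\in F$ solves the GNEP with the costs $\theta_\nu(x)=-L\dist(x^\nu;X^\nu(\bar x^{-\nu}))$. For these costs, $\bar x\in\NE(\theta+\rho r)$ is precisely \eqref{eq:E} at $\bar x$.
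\end{proof}

For a Lipschitz residual, the strong descent assumptions of \cite[Theorem~5]{BaPang} imply \eqref{eq:D} for large $\rho$. They do not imply \eqref{eq:E}, which is an error bound
for each player along the sections through feasible points. The following construction secures both conditions at once.

\begin{lemma} \label{lm:completion}
Let $C$ be compact. For each $\nu$, let $B^\nu$ be a multifunction on $C^{-\nu}$ whose values are nonempty closed subsets of $C^\nu$ and which agrees with $X^\nu$ on $\dom X^\nu$.
Suppose that every $x\in C$ with $x^\nu\in B^\nu(x^{-\nu})$ for all $\nu$ lies in $F$. Then
\[
r_\nu(x)\triangleq\dist(x^\nu;B^\nu(x^{-\nu}))+\dist(x^{-\nu};\dom X^\nu)
\]
defines a residual that is uniformly exact with constant $1$.
\end{lemma}

\begin{proof}
The set $\dom X^\nu$ is compact, so $r_\nu$ vanishes exactly on $G_\nu$. For $x\in F$ we have $r_\nu(y,x^{-\nu})=\dist(y;X^\nu(x^{-\nu}))$, which gives \eqref{eq:E} for $\rho\ge L$.
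For $x\in C\setminus F$, there is a player with $x^\nu\notin B^\nu(x^{-\nu})$. Moving to a nearest point $y\in B^\nu(x^{-\nu})$ lowers $r_\nu$ by $\|y-x^\nu\|>0$. This gives \eqref{eq:D} for $\rho>L$.
\end{proof}

\section{An Illustrative Example} \label{sec:example}

The example below satisfies the Slater condition, so the results of \cite{BaPang} apply to it.

\begin{example} \label{eg:disc}
Let $N=2$, $C=[-2,2]^2$, $D=\{x\in\re^2\mid x_1^2+x_2^2\le1\}$, $\theta_1(x)=-x_1$ and $\theta_2(x)=-x_2$. Then $\GNE(\theta)$ is the arc of the unit circle on which $x_1,x_2\ge0$.
\end{example}

(a) {\bf The $\ell_q$ residuals lose equilibria.} As there is one constraint, they all equal $\phi(x)=(x_1^2+x_2^2-1)^+$. A point of the arc belongs to $\NE(\theta+\rho\phi)$ if and only if
$2\rho x_1\ge1$ and $2\rho x_2\ge1$. Both ends of the arc are missed for every $\rho$.

\gap

(b) {\bf So does every Lipschitz residual.} If $r_1$ is $c$-Lipschitz, then $r_1(t,1)\le c\,(1-\sqrt{1-t^2})\le c\,t^2$ for $0\le t\le1$. Starting from $(0,1)$, player~1 gains $t$ and pays at most $\rho c\,t^2$ by moving to $t$.
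Hence $(0,1)$ is never a penalized equilibrium.

\gap

(c) {\bf The square root of $\phi$ is exact.} For $|z|\le1$, the quantity $\sqrt{\phi(y,z)}$ is at least the distance from $y$ to the section at $z$. At an infeasible $x$, the player with the larger value of $|x_\nu|$ can decrease $\sqrt\phi$ at the rate
$|x_\nu|/\sqrt{\phi(x)}>1/\sqrt2$. By Proposition~\ref{pr:criterion}, equality \eqref{eq:exact} holds for $\rho\ge\sqrt2$. However, $\sqrt\phi$ is not player-convex.

\gap

(d) {\bf Convexity is restored by player-specific residuals.} Let
\[
r_1(x)=\Big(|x_1|-\sqrt{(1-x_2^2)^+}\,\Big)^++\big(|x_2|-1\big)^+,
\]
and define $r_2$ symmetrically. This residual is continuous and player-convex. By Theorem~\ref{th:convex} below, it gives \eqref{eq:exact} for $\rho>1$.

\gap

(e) {\bf With a cone in place of the disc, no continuous residual is exact.} Let player~1 choose $y\in[0,1]$ and player~2 choose $z\in[-1,1]^2$. Let $e=(1,0)$,
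$D=\{(y,z)\mid\|z-ye\|\le1-y\}$, $\theta_1=-y$ and $\theta_2=0$. The Slater condition again holds. For $\|z\|=1$, the section $K^1(z)$ is $\{0\}$ if $z\ne e$ and $[0,1]$ if $z=e$.
Thus $(0,z)\in\GNE(\theta)$ for all unit vectors $z\ne e$, while $(0,e)\notin\GNE(\theta)$. The set $\GNE(\theta)$ is not closed, so it is not the equilibrium set of any continuous NEP on $C$. \hfill $\Box$

\gap

The sections of the disc are H\"older continuous with exponent $1/2$ but not Lipschitz continuous, and those of the cone are discontinuous. The next section shows that this accounts for all of the behavior above.

\section{Main Results for Shared Constraints} \label{sec:shared}

The first theorem assumes only that $C$ and $D$ are closed. It needs no convexity, boundedness or differentiability, and it covers integer and mixed-integer strategy sets.

\begin{theorem} \label{th:main}
Consider the GNEP $(C,D;\theta)$ and let $L,\rho>0$.
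\begin{enumerate}
\item[(a)] If $\rho>L$, then $\NE(\theta+\rho\,d_K)\subseteq\GNE(\theta)$ for all $\theta\in\Theta_L$.
\item[(b)] The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\rho>L$ and $\rho\ge\lambda L$;
\item[(ii)] $\NE(\theta+\rho\,d_K)=\GNE(\theta)$ for all $\theta\in\Theta_L$;
\item[(iii)] some residual $r$ whose components are $1$-Lipschitz on $C$ with respect to $\|\bullet\|_\Sigma$ satisfies $\NE(\theta+\rho r)=\GNE(\theta)$ for all $\theta\in\Theta_L$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $x\in C\setminus K$ and choose $w\in K$ with $\|x-w\|_\Sigma=d_K(x)$. There is a player with $w^\nu\ne x^\nu$. We have $w^\nu\in C^\nu$ and
\begin{equation} \label{eq:step}
d_K(w^\nu,x^{-\nu})\ \le\ \|x^{-\nu}-w^{-\nu}\|_\Sigma\ =\ d_K(x)-\|w^\nu-x^\nu\|.
\end{equation}
Thus \eqref{eq:D} holds with $y=w^\nu$.

(b) Let $z\in K^{-\nu}$ and $y\in\re^{n_\nu}$, and choose $(y',z')\in K$ with $\|y-y'\|+\|z-z'\|_\Sigma=d_K(y,z)$. Since $y'\in K^\nu(z')$,
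\begin{equation} \label{eq:triangle}
\dist(y;K^\nu(z))\ \le\ \|y-y'\|+\haus\big(K^\nu(z'),K^\nu(z)\big).
\end{equation}
If $\lambda<\infty$, it follows that
\begin{equation} \label{eq:key}
\dist(y;K^\nu(z))\ \le\ \max\{1,\lambda\}\,d_K(y,z).
\end{equation}
Hence (i) implies \eqref{eq:E} for $d_K$, and together with (a) this gives (ii). Clearly (ii) implies (iii).

Assume (iii). By Proposition~\ref{pr:criterion}, both \eqref{eq:D} and \eqref{eq:E} hold for $r$. Condition \eqref{eq:D} at any point of $C\setminus K$ forces $\rho>L$. Let $z,z'\in K^{-\nu}$ and $y\in K^\nu(z')$. Then $r_\nu(y,z')=0$, so \eqref{eq:E} gives
\[
L\,\dist(y;K^\nu(z))\ \le\ \rho\,r_\nu(y,z)\ \le\ \rho\,\|z-z'\|_\Sigma .
\]
Taking the supremum over $y$, and exchanging $z$ and $z'$, we obtain $\lambda L\le\rho$.
\end{proof}

The $\ell_1$ norm of the constraint violations can create infeasible equilibria \cite[Example~4]{BaPang}, which led Ba and Pang to favor residuals that are differentiable outside $D$.
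The function $d_K$ need not be differentiable there. It works because its norm splits over the players, so that by \eqref{eq:step} one player can collect a share of the descent alone.

\gap

The constant $\lambda$ is finite if $K$ is a finite set. By Hoffman's error bound \cite{Hoffman52}, it is also finite if $K$ is a polyhedron. Walkup and Wets \cite{WalkupWets69} showed that Lipschitz behavior of all families of parallel sections
characterizes polyhedra among closed convex sets. For the fixed families considered here, smoothness already rules it out.

\begin{proposition} \label{pr:smooth}
Let $K$ be a compact convex set with nonempty interior that has a unique supporting hyperplane at each boundary point. Then $\lambda=\infty$.
\end{proposition}

\begin{proof}
Suppose $\lambda<\infty$. Given $\varepsilon\in(0,1)$, take a unit vector $\xi\in\re^n$ with $\|\xi^1\|=\varepsilon$, and let $x$ maximize $\xi^Tx$ over $K$. The tangent cone of $K$ at $x$ is the half-space $\{v\mid\xi^Tv\le0\}$.
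Put $v=(\xi^1/\varepsilon,0)$. The vector $v-\varepsilon\xi$ lies in the tangent cone, so $d_K(x+tv)\le\sqrt N\,\varepsilon t+o(t)$ as $t\downarrow0$.
On the other hand, $K^1(x^{-1})\subseteq\{y\mid(\xi^1)^T(y-x^1)\le0\}$, so $\dist(x^1+tv^1;K^1(x^{-1}))\ge t$. By \eqref{eq:key}, $1\le\max\{1,\lambda\}\sqrt N\,\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\subsection{Continuous residuals}

From now on $C$ is compact. If no regularity is required, exactness is easily achieved by adding the diameter of $C$ to $d_K$ outside $K$. The real question is how regular an exact residual can be.
The next theorem answers it. Its necessity parts hold even if the costs are convex and the residual is allowed to depend on them.

\begin{theorem} \label{th:modulus}
Let $C$ be compact.
\begin{enumerate}
\item[(a)] For every modulus $\omega$, the following statements are equivalent:
\begin{enumerate}
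\item[(i)] the section maps are $\omega$-continuous;
\item[(ii)] the $\omega$-continuous common residual $d_K+\omega\circ d_K$ is uniformly exact;
\item[(iii)] for every $\theta\in\Theta^{\rm cvx}$, some $\omega$-continuous residual is exact for $\theta$.
\end{enumerate}
\item[(b)] The following statements are equivalent:
\begin{enumerate}
\item[(i)] the section maps are continuous;
\item[(ii)] some continuous residual is uniformly exact;
\item[(iii)] $\GNE(\theta)$ is closed for every $\theta\in\Theta^{\rm cvx}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Assume (i), with constant $c$. The deviation in \eqref{eq:step} does not increase $\omega\circ d_K$, so \eqref{eq:D} holds for $\rho>L$. By \eqref{eq:triangle},
\[
\dist(y;K^\nu(z))\le d_K(y,z)+c\,\omega(d_K(y,z)),
\]
so \eqref{eq:E} holds for $\rho\ge\max\{1,c\}L$. This proves (ii), which clearly implies (iii).

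Suppose now that (i) fails. Then for some $\nu$ there are $z_k,z_k'\in K^{-\nu}$ and $y_k\in K^\nu(z_k')$ with
\begin{equation} \label{eq:bad}
\dist(y_k;K^\nu(z_k))>k\,\omega(\|z_k-z_k'\|_\Sigma),\qquad k=1,2,\dots
\end{equation}
This inequality is preserved when we pass to a subsequence and renumber. The left side is positive and bounded, so $z_k\ne z_k'$ and $z_k-z_k'\to0$.

We claim that the $z_k$ can be taken pairwise distinct. If no value is repeated infinitely often, we pass to a subsequence. Otherwise we may assume $z_k=z^*$ for all $k$. Then $z^*\ne z_k'\to z^*$, so $z^*$ is not isolated in $K^{-\nu}$.
For each $k$, lower semicontinuity of $z\mapsto\dist(y_k;K^\nu(z))$ shows that \eqref{eq:bad} remains true when $z_k$ is replaced by any point of $K^{-\nu}$ close enough to $z^*$. There are infinitely many such points, and the claim follows.

After passing to a further subsequence, we have $z_k\to\bar z$, $y_k\to\bar y$, and $z_k\ne\bar z$ for all $k$. The map $z_k\mapsto y_k$, $\bar z\mapsto\bar y$ is continuous on a compact set.
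By Tietze's theorem it extends to a continuous map $a:\re^{n-n_\nu}\to\re^{n_\nu}$. Define $\theta\in\Theta^{\rm cvx}$ by
\[
\theta_\nu(x)=\|x^\nu-a(x^{-\nu})\|,\qquad\theta_\mu=0\quad(\mu\ne\nu).
\]
If $p_k$ is a point of $K^\nu(z_k)$ nearest to $y_k$, then $(p_k,z_k)\in\GNE(\theta)$. Let $r$ be any $\omega$-continuous residual, with constant $c'$, and let $\rho>0$. Since $r_\nu(y_k,z_k')=0$, the deviation from $p_k$ to $y_k$ incurs a penalty of at most
$\rho c'\omega(\|z_k-z_k'\|_\Sigma)$. It saves $\dist(y_k;K^\nu(z_k))$. By \eqref{eq:bad} it is profitable when $k>\rho c'$. Hence $r$ is not exact for $\theta$, and (iii) fails.

(b) Continuous section maps are $\omega$-continuous for some $\omega$, so (i) implies (ii) by part (a). A continuous NEP on $C$ has a closed equilibrium set, so (ii) implies (iii).
If (i) fails, then by \eqref{eq:lsc} there are $\nu$, $(y,z)\in K$, $\delta>0$ and $K^{-\nu}\ni z_k\to z$ with $\dist(y;K^\nu(z_k))\ge\delta$. Let $\theta_\nu(x)=\|x^\nu-y\|$ and $\theta_\mu=0$ for $\mu\ne\nu$.
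Let $p_k$ be a point of $K^\nu(z_k)$ nearest to $y$. Then $(p_k,z_k)\in\GNE(\theta)$. Any cluster point $(p,z)$ has $\|p-y\|\ge\delta$, and it is not an equilibrium because $y\in K^\nu(z)$. Thus (iii) fails.
\end{proof}

\subsection{Convex shared sets}

The residual $d_K+\omega\circ d_K$ may destroy the convexity of the players' problems. For convex $K$ this can be avoided, with no loss of regularity.
Let $\pi_\nu$ be the Euclidean projector onto the compact convex set $K^{-\nu}$, and define
\begin{equation} \label{eq:rhat}
\wh r_\nu(x)\ \triangleq\ \dist\big(x^\nu;K^\nu(\pi_\nu(x^{-\nu}))\big)+\|x^{-\nu}-\pi_\nu(x^{-\nu})\|.
\end{equation}
Dreves and Kanzow \cite{DrevesKanzow11} also use a projection to extend the constraint maps, in an optimization reformulation of the GNEP; they project the whole tuple $x$ onto $K$. In \eqref{eq:rhat} only the rivals' tuple is projected,
and this keeps $\wh r_\nu$ convex in $x^\nu$.

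\begin{theorem} \label{th:convex}
Let $C$ be compact and let $K$ be convex.
\begin{enumerate}
\item[(a)] The residual $\wh r$ is player-convex, and $\NE(\theta+\rho\,\wh r\,)=\GNE(\theta)$ for all $\theta\in\Theta_L$ and $\rho>L$.
\item[(b)] If the section maps are $\omega$-continuous, then so is $\wh r$. Consequently, a continuous, player-convex, uniformly exact residual exists if and only if the section maps are continuous.
\item[(c)] A uniformly exact {\sl common} residual that is finite and convex in each player's variable on all of $\re^n$ exists if and only if $\lambda<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The sets $B^\nu(z)\triangleq K^\nu(\pi_\nu(z))$ are nonempty, closed and convex, so $\wh r$ is player-convex. The map $B^\nu$ agrees with $K^\nu$ on $K^{-\nu}$. To apply Lemma~\ref{lm:completion}, let $x\in C$ satisfy $x^\nu\in B^\nu(x^{-\nu})$ for all $\nu$.
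For each $\nu$, the point $w_\nu\triangleq(x^\nu,\pi_\nu(x^{-\nu}))$ lies in $K$, and
\[
\|x-w_\nu\|=\dist(x^{-\nu};K^{-\nu})\le\dist(x;K).
\]
Hence each $w_\nu$ is the unique Euclidean projection $w$ of $x$ onto $K$. Comparing the $\nu$th blocks gives $w^\nu=x^\nu$ for every $\nu$. Therefore $x=w\in K$.

(b) The projector $\pi_\nu$ is nonexpansive, so $\|\pi_\nu(z)-\pi_\nu(z')\|_\Sigma\le\sqrt N\,\|z-z'\|_\Sigma$. If the sections are $\omega$-continuous with constant $c$, then
\[
|\,\wh r_\nu(y,z)-\wh r_\nu(y',z')\,|\ \le\ \|y-y'\|+\|z-z'\|+c\sqrt N\,\omega(\|z-z'\|_\Sigma).
\]
Since $C$ is bounded, $\wh r_\nu$ is $\omega$-continuous. The second assertion follows from this, part (a), and Theorem~\ref{th:modulus}(b).

(c) If $\lambda<\infty$, the convex function $d_K$ is such a residual by Theorem~\ref{th:main}. Conversely, a finite function on $\re^n$ that is convex in each coordinate separately is locally Lipschitz
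\cite[Theorem~2.31]{Dacorogna08}. It is therefore Lipschitz on $C$. After rescaling it, Theorem~\ref{th:main}(b) gives $\lambda<\infty$.
\end{proof}

The threshold in (a) is optimal among residuals that are $1$-Lipschitz in the players' own variables, because such residuals violate \eqref{eq:D} when $\rho\le L$.
Part (c) and Proposition~\ref{pr:smooth} show that, for a smooth convex body, a convex exact penalty on $\re^n$ must differ from player to player, even though the constraint is shared.

\subsection{Finitely representable shared sets}

In this subsection $C$ is compact and convex, and
\[
D=\{x\in\re^n\mid g(x)\le0,\ h(x)=0\},
\]
where $h$ is affine and $g_1,\dots,g_m$ are convex and differentiable on $\re^n$. For a fixed $q\in(1,\infty)$, let
\[
\phi_q(x)\triangleq\left\|\big(g^+(x),h(x)\big)\right\|_q,\qquad\gamma\triangleq\inf_{x\in C\setminus K}\frac{\phi_q(x)}{d_K(x)} .
\]
The function $\phi_q$ is convex, Lipschitz on $C$, and differentiable outside $D$. We call the data {\sl analytic} if the $g_i$ are real analytic and $C$ is the solution set of finitely many inequalities
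given by convex real analytic functions on $\re^n$. Convex quadratic and convex polynomial constraints are examples. The proof of the following lemma adapts the treatment of weakly analytic functions in \cite{Bank83}.

\begin{lemma} \label{lm:analytic}
If the data are analytic, then the section maps are continuous.
\end{lemma}

\begin{proof}
Write $K=\{x\mid f_i(x)\le0,\ i\in I\}$ with finitely many convex analytic functions $f_i$. We verify \eqref{eq:lsc}. Let $(y,z)\in K$ and $K^{-\nu}\ni z_k\to z$, and choose $y_k\in K^\nu(z_k)$.
It suffices to treat subsequences along which $y_k$ converges, say to $\bar y\in K^\nu(z)$. Put $v=y-\bar y$ and fix $t\in(0,1)$.

For each $i$, the convex function $\psi_i(s)=f_i(\bar y+sv,z)$ is nonpositive on $[0,1]$. If $\psi_i(t)<0$, then $f_i(y_k+tv,z_k)<0$ for large $k$.
If $\psi_i(t)=0$, then $\psi_i$ vanishes on $[0,1]$ by convexity, and hence on $\re$ by analyticity. A finite convex function that is constant on one line is constant on every parallel line \cite[Corollary~8.6.1]{Rockafellar70}.
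In this case, therefore, $f_i(y_k+tv,z_k)=f_i(y_k,z_k)\le0$.

Thus $y_k+tv\in K^\nu(z_k)$ for large $k$, and $\limsup_k\dist(y;K^\nu(z_k))\le(1-t)\|v\|$. Now let $t\uparrow1$.
\end{proof}

We shall use the {\L}ojasiewicz inequality \cite[Theorem~6.4]{BierstoneMilman88} in the following form. Let $u_1,u_2\ge0$ be continuous subanalytic functions on a compact subanalytic set, with $u_1^{-1}(0)\subseteq u_2^{-1}(0)$.
Then $u_2\le c\,u_1^\alpha$ for some $c,\alpha>0$. Its use to produce fractional-power penalties in optimization goes back to \cite{Warga92,LPRW96}.

\begin{theorem} \label{th:finite}
In the above setting the following statements hold.
\begin{enumerate}
\item[(a)] The inclusion $\NE(\theta+\rho\phi_q)\subseteq\GNE(\theta)$ holds for all $\theta\in\Theta_L$ if $\rho\gamma>L$. It fails for some $\theta\in\Theta_L$ if $\rho\gamma<L$.
\item[(b)] The residual $\phi_q$ is uniformly exact if and only if $\gamma>0$ and $\lambda<\infty$. This is the case if $C$ is a polytope and $g$ is affine.
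\item[(c)] If the data are analytic, then $\phi_q^\alpha$ is uniformly exact for all sufficiently small $\alpha>0$. Moreover, the player-convex, uniformly exact residual $\wh r$ is H\"older continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a descent estimate. Let $\alpha\in(0,1]$ and $\beta>0$, and suppose that $\psi\triangleq\phi_q^\alpha\ge\beta\,d_K$ on $C$. Let $x\in C\setminus K$ and choose $w\in K$ with $\|x-w\|_\Sigma=d_K(x)$.
By convexity, $\nabla\phi_q(x)^T(w-x)\le-\phi_q(x)$. Hence
\[
\sum_{\nu\in[N]}\nabla_{x^\nu}\psi(x)^T(w^\nu-x^\nu)\ \le\ -\alpha\,\psi(x)\ \le\ -\alpha\beta\sum_{\nu\in[N]}\|w^\nu-x^\nu\| .
\]
So some player with $w^\nu\ne x^\nu$ has $\nabla_{x^\nu}\psi(x)^T(w^\nu-x^\nu)\le-\alpha\beta\|w^\nu-x^\nu\|$. A short step from $x^\nu$ toward $w^\nu$ stays in $C^\nu$. It shows that $\psi$ satisfies \eqref{eq:D} whenever $\rho\alpha\beta>L$.

(a) The first assertion is the estimate with $\alpha=1$ and $\beta=\gamma$. If $\rho\gamma<L$, choose $x\in C$ with $\rho\phi_q(x)<L\,d_K(x)$. Let $\bar x$ minimize $\rho\phi_q+L\|\bullet-x\|_\Sigma$ over $C$.
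The minimum is at most $\rho\phi_q(x)<L\,d_K(x)$, so $\bar x\notin K$. By minimality and the triangle inequality, $\rho[\phi_q(\bar x)-\phi_q(y,\bar x^{-\nu})]\le L\|y-\bar x^\nu\|$ for all $\nu$ and $y\in C^\nu$. Thus \eqref{eq:D} fails at $\bar x$.

(b) Necessity follows from (a) and from Theorem~\ref{th:main}(b) applied to a multiple of $\phi_q$. Sufficiency follows from (a) and \eqref{eq:key}, which gives \eqref{eq:E} for $\rho\gamma\ge\max\{1,\lambda\}L$.
For polyhedral data, both conditions follow from Hoffman's error bound.

(c) The functions $\phi_2$ and $d_K$ on $C$, and $(y,z)\mapsto\dist(y;K^\nu(z))$ on $C^\nu\times K^{-\nu}$, are subanalytic. Indeed, their graphs are obtained from compact semianalytic sets by Boolean operations and projections of bounded sets.
They are continuous, the last one by Lemma~\ref{lm:analytic}, and each of them vanishes exactly on $K$. We apply the {\L}ojasiewicz inequality, and use the equivalence of norms and the boundedness of $\phi_q$ on $C$.
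For every sufficiently small $\alpha\in(0,1]$ we obtain a constant $c$ with
\[
d_K\le c\,\phi_q^\alpha\ \mbox{ on } C,\qquad\quad\dist(y;K^\nu(z))\le c\,\phi_q(y,z)^\alpha\ \mbox{ on } C^\nu\times K^{-\nu}\mbox{ for all }\nu .
\]
The first inequality and the descent estimate give \eqref{eq:D} for $\rho>cL/\alpha$. The second gives \eqref{eq:E} for $\rho\ge cL$. So $\phi_q^\alpha$ is uniformly exact.
By Theorem~\ref{th:modulus}(a) with $\omega(t)=t^\alpha$, the section maps are H\"older continuous. By Theorem~\ref{th:convex}(b), so is $\wh r$.
\end{proof}

In comparison with \cite[Theorem~10]{BaPang}, part (a) identifies the error bound $\gamma>0$ as the exact condition for the inclusion proved there under the Slater condition.
Part (c) gives both inclusions and needs no constraint qualification. Example~\ref{eg:disc}(e) shows that part (c) does not extend to second-order cone constraints.

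\section{Non-Shared Constraints} \label{sec:nonshared}

Proposition~\ref{pr:criterion} applies to a given residual in every GNEP. One may ask whether the existence result of Theorem~\ref{th:convex}(b) also extends, that is, whether
continuous convex-valued constraint maps always admit a continuous, player-convex exact residual. They do not, and the obstruction is topological.

\begin{example} \label{eg:obstruction}
Consider two players whose strategy sets are compact intervals and whose penalized costs are continuous and player-convex. The best-response maps $R_1,R_2$ and the composition $\Gamma=R_1\circ R_2$ are upper semicontinuous,
with nonempty compact intervals as values. The sets $\{t\mid\min\Gamma(t)>t\}$ and $\{t\mid\max\Gamma(t)<t\}$ are therefore open and disjoint. If an interval lies in neither of them, it contains a fixed point of $\Gamma$,
which is the first coordinate of a penalized equilibrium.

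\gap

(a) {\bf Linear constraints.} Let $C=[-1,1]^2$. Player~1 must satisfy $x_1=2x_2$ and player~2 must satisfy $x_2=2x_1$, so $F=\{0\}$. Take $\theta=0$ and any continuous player-convex residual.
Then $\Gamma(1/4)=\{1\}$ and $\Gamma(1)\subseteq[-1,1]$. So for every $\rho$ there is an infeasible penalized equilibrium, with $x_1\in(1/4,1]$.

\gap

(b) {\bf A nonconvex shared set with convex sections.} Let $C=[0,3]^2$ and $K=[0,1]^2\cup[2,3]^2$. Let $a$ be a continuous function equal to $0$ on $[0,1]$ and to $3$ on $[2,3]$. Take $\theta_1=|x_1-a(x_2)|$ and $\theta_2=|x_2-a(x_1)|$.
For any continuous player-convex residual and any $\rho$, we have $\Gamma(1)=\{0\}$ and $\Gamma(2)=\{3\}$. So there is an infeasible penalized equilibrium, with $x_1\in(1,2)$.
Thus the convexity of $K$ in Theorem~\ref{th:convex}(b) cannot be weakened to convexity of its sections. \hfill $\Box$
\end{example}

In higher dimensions no algorithm can detect all obstructions of this type. We use the following theorem of \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner \cite[Theorem~1.1(a), $k=2$]{CKMVW14}.
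{\sl Given finite simplicial complexes $A\subseteq Z$ with $\dim Z=4$ and a simplicial map $f$ from $A$ to a fixed triangulation of the $2$-sphere, it is undecidable whether $f$ extends to a continuous map from $Z$ to the sphere.}
Franek and Kr\v{c}\'al \cite{FranekKrcal15} used the same extension problem to show that robust solvability of systems of equations is undecidable.

\begin{theorem} \label{th:undecidable}
Consider three-player GNEPs with $C=[0,1]^9\times[-1,1]^3\times[0,1]$ in which each graph $G_\nu$ is given as a finite union of rational polytopes, each $X^\nu$ is convex-valued and Lipschitz continuous on its domain, and $F$ is a single point.
No algorithm decides whether such constraints admit a continuous, player-convex, uniformly exact residual. The same is true if exactness is required only for $\theta=0$.
\end{theorem}

\begin{proof}
{\sl The construction.} Let $(Z,A,f)$ be an instance of the extension problem. We may assume $A\ne\emptyset$, and we fix a vertex $a$ of $A$. Let $Q=[0,1]^9$ and let $S$ be the boundary of $[-1,1]^3$.
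Placing the vertices of $Z$ at rational points of the moment curve embeds $Z$ in $Q$. After composition with a fixed homeomorphism, $f$ is a rational piecewise linear map from $A$ to $S$.

Cut $Q$ by the hyperplanes in linear descriptions of the simplices of $Z$, and take the barycentric subdivision. This yields a rational triangulation of $Q$ in which $Z$ is a full subcomplex; that is, $Z$ contains every simplex whose vertices all lie in $Z$.
Let $\delta:Q\to[0,1]$ be affine on each simplex, equal to $0$ at the vertices in $Z$ and to $1$ at the other vertices. Then $\delta^{-1}(0)=Z$. Discarding the barycentric coordinates of the vertices outside $Z$ and renormalizing defines
a continuous retraction $\sigma:\{\delta<1\}\to Z$.

The three players choose $y\in Q$, $u\in[-1,1]^3$ and $t\in[0,1]$, respectively, subject to
\begin{align*}
X^1(u,t)&=\left\{\,y\in Q\mid\|y-a\|_\infty\le(1-\|u\|_\infty-2t)^+\,\right\},\\
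X^2(y,t)&=\{f(y)\}\ \mbox{ if } y\in A,\qquad X^2(y,t)=\emptyset\ \mbox{ if } y\notin A,\\
X^3(y,u)&=\{\delta(y)\}.
\end{align*}
These data are computable from $(Z,A,f)$ and have the stated form. Since $\|f\|_\infty=1$ on $A$, we have $F=\{(a,f(a),0)\}$.
We show that a uniformly exact residual of the required kind exists if $f$ extends, and that $f$ extends if such a residual is exact for $\theta=0$. This proves both assertions.

\gap

{\sl An extension gives a residual.} Let $\bar f:Z\to S$ extend $f$. By Tietze's theorem, the restriction of $\bar f\circ\sigma$ to $\{\delta\le1/2\}$ extends to a continuous map $\wh f:Q\to[-1,1]^3$.
Put $B^1=X^1$, $B^2(y,t)=\{\wh f(y)\}$ and $B^3=X^3$. These maps are continuous, have nonempty compact convex values, and agree with the $X^\nu$ on their domains.

Suppose that $y\in B^1(u,t)$, $u=\wh f(y)$ and $t=\delta(y)$. Either $t>1/2$, or $t\le1/2$ and $\|u\|_\infty=1$. In both cases $B^1(u,t)=\{a\}$. Hence $y=a$ and $(y,u,t)\in F$.
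Lemma~\ref{lm:completion} now gives a uniformly exact residual, which is continuous and player-convex.

\gap

{\sl A residual gives an extension.} Let $r$ be continuous, player-convex and exact for $\theta=0$, so that $\NE(r)=F$. For $y\in Z$, put $\psi_y(u)=r_2(y,u,0)$.
The point $(y,0,0)$ lies in $G_1\cap G_3$, because $X^1(0,0)=Q$ and $\delta(y)=0$. So players~1 and~3 have no profitable deviation there. As $(y,0,0)\notin F$, player~2 has one. Thus $0$ does not minimize the convex function $\psi_y$ on $[-1,1]^3$.

Let $u(y)$ be the unique minimizer of $\psi_y(u)+\|u\|^2$ over $[-1,1]^3$. It depends continuously on $y$. If $\psi_y(v)<\psi_y(0)$, then by convexity $\psi_y(sv)+s^2\|v\|^2<\psi_y(0)$ for small $s>0$.
Hence $\psi_y(u(y))<\psi_y(0)$, and in particular $u(y)\ne0$, for all $y\in Z$.

For $y\in A$ we also have $\psi_y(f(y))=0<\psi_y(0)$. By convexity, the segment joining $f(y)$ and $u(y)$ avoids $0$. Normalizing these segments shows that $f$ is homotopic, as a map from $A$ to $S$, to the restriction of the map
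$y\mapsto u(y)/\|u(y)\|_\infty$, which is defined on all of $Z$. By the homotopy extension property of the simplicial pair $(Z,A)$, the map $f$ extends to $Z$.
\end{proof}

{\bf Conclusion.} For shared constraints, the existence of an exact penalty is decided by the regularity of the sections of the feasible set. With compact strategy sets, Lipschitz, H\"older and continuous exact residuals exist
precisely when the sections have the same property. If the feasible set is convex, the residual can also be taken player-convex. For non-shared constraints there is a necessary and sufficient test for a given residual, but
no algorithmic test for the existence of a continuous player-convex one. The undecidability proof uses non-shared constraints with nonconvex graphs. We do not know whether the question is decidable when all graphs are polytopes, or when the constraint is shared and only its sections are convex.

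\end{document}
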